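# A short proof of the Liu–Simon estimates for Ricci flows with $L^p$-bounded scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Simon proved volume and integral curvature estimates for Ricci flows whose scalar curvature is bounded in $L^p$, $p>n/2$. We give a short proof of a stronger statement. The main step is one application of Duhamel's formula to $|\mathrm{Ric}|^2/(R+2)$. It bounds the curvature in $L^2$, and the Ricci curvature in $L^q$ for some $q>2$, at every time. The second bound also shortens the proof of their orbifold convergence theorem.

## 1. Introduction

### Setting

Let $(M^n,g(t))_{t\in[0,T)}$ be a Ricci flow on a closed manifold, with $n\ge2$, $2\le T<\infty$ and $R\ge-1$. Let $N\subseteq M$ be a compact connected domain with smooth, possibly empty, boundary. Assume that $\mathrm{Rm}$, $\nabla\mathrm{Rm}$ and $\nabla^2\mathrm{Rm}$ are bounded on $\Omega\times[0,T)$, where
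$$\Omega=\bigcup_{t\in[0,T)}B_t(\partial N,10).$$
This is all we need from setting (B) of [LS2]. (The bound on $\mathrm{Rm}$ itself is written out in the equivalent condition (A) of [LS1], and is used in both papers.) Finally, assume
$$\sup_{t<T}\int_N|R|^p\,dV_t<\infty,\qquad p=\tfrac n2+12\alpha,\quad 0<\alpha<\tfrac1{12}.$$
Positive constants $c,C$ may depend on these data, but never on points, radii or times.

**Theorem 1.**

(i) *For all $x\in N$, $t\in[0,T)$ and $0<r\le1$,*
$$c\,r^n\le \mathrm{Vol}_t\,B_t(x,r)\le C r^n .$$

*Suppose in addition that $n=4$ or that $g(0)$ is Kähler. Then:*

(ii) $\displaystyle\sup_{t<T}\int_N|\mathrm{Rm}|^2\,dV_t<\infty$.

(iii) *For each $Y>0$ there is $C_Y$ such that, for $x\in N$ and $0<S<V\le T$ with $Y\sqrt{V-S}\le1$,*
$$\int_S^V\!\!\int_{B_s(x,Y\sqrt{V-s})}\big(1+|\mathrm{Ric}|^{2+\alpha}\big)\,dV_s\,ds\le C_Y(V-S)^{1+\alpha}.$$

(iv) $\displaystyle\sup_{t<T}\int_N|\mathrm{Ric}|^q\,dV_t<\infty$ *whenever* $\frac2q>1-\frac2n+\frac1p$. *This range contains exponents $q>2$. For $n=4$ it is $q<4p/(p+2)$.*

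The main theorem of Liu and Simon [LS2, Theorem 1.1] consists of the lower bound in (i), of (ii), and of (iii) with integrand $|\mathrm{Ric}|^{2+\alpha^3}$ and bound $C(V-S)^{1+\alpha/16}$. It follows from Theorem 1 because $|\mathrm{Ric}|^{2+\alpha^3}\le1+|\mathrm{Ric}|^{2+\alpha}$ and $V-S\le T$.

### Previous work

For bounded scalar curvature, (i) is due to Perelman [Pe] and Zhang [Zh]. In that case (ii) was proved for $n=4$ by Simon [S1] and by Bamler and Zhang [BZ]. Huang and Zhang [HZ] recently extended it to $n\le7$, with an $L^4$ Ricci bound, still assuming a pointwise bound on $R$. Hamanaka [Ha] and Jian [Ji] obtained related results under integral hypotheses. The upper bound in (i) is due to Bamler [Ba, Theorem 8.1].

The only earlier proof of the Liu–Simon theorem that I know is theirs. It derives non-collapsing from the Ye–Zhang Sobolev inequality, a Faber–Krahn inequality and a lemma of Carron. Its curvature estimates occupy the companion paper [LS1], which develops weighted integral inequalities for $|\mathrm{Ric}|^2/\big(2V+R\,(V-t)^{1-\alpha}\big)$.

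### What is new

Simon's unweighted quotient $f=|\mathrm{Ric}|^2/(R+2)$ satisfies $(\partial_t-\Delta)f\le4|\mathrm{Rm}|^2$. We treat this as a heat equation with an $L^1$ source. For $E(t)=\int_N|\mathrm{Rm}|^2dV_t$ and $p'=p/(p-1)$, Gauss–Bonnet, Hölder and Duhamel give
$$E(t)\le C+C\|f(t)\|_{L^{p'}(N)}\le C+C\int_0^t(t-s)^{-n/2p}E(s)\,ds .$$
The kernel is integrable exactly when $p>n/2$, so $E$ is bounded. The same inequality gives the new estimate (iv), and one more Hölder inequality gives (iii). No time weights or level-set decompositions are needed.

Sections 2–4 contain the complete proof of Theorem 1. They use no result of [LS1], [LS2] or [Ba]. Section 5 is a separate application to the orbifold theorem of [LS2].

### Quoted facts

Write $\Box=\partial_t-\Delta$, and let $K(x,t;y,s)$ be its heat kernel. Apart from textbook formulas, Theorem 1 uses two facts due to Perelman [Pe]; see also [KL].

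**(P1)** (Entropy monotonicity, [Pe, §3].) For $t<T$, $0<\tau\le T$ and Lipschitz $w$ with $\int_Mw^2dV_t=1$,
$$\int_M w^2\log w^2\,dV_t\le\tau\int_M\big(4|\nabla w|^2+Rw^2\big)dV_t-\tfrac n2\log\tau+C .$$

**(P2)** ([Pe, §7.1 and Corollary 9.5].) For all $x$ and $s<t$,
$$\max_yK(x,t;y,s)\ge\big(4\pi e(t-s)\big)^{-n/2}.$$

### Localization

Put $Z=N\cup\Omega$. This open set contains $B_t(x,10)$ for all $x\in N$ and all $t$. Since $\partial_tdV=-R\,dV\le dV$, the volume of $M$ is bounded. Hence integral curvature bounds over $N$ extend to $Z$.

Fix $\eta\in C_c^\infty(Z)$ with $0\le\eta\le1$ and $\eta=1$ near $N$. The set $\operatorname{supp}\eta\setminus\operatorname{int}N$ is a compact subset of $\Omega$. Integrating $\partial_tg=-2\mathrm{Ric}$ shows that on this set $g(t)$ and $g(t)^{-1}$ are bounded in $C^2(g(0))$, uniformly in $t$. If $N=M$, then $\eta\equiv1$.

## 2. The heat kernel and the volume of balls

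The three arguments in this section adapt known ones, due respectively to Davies [Da] (compare [Zh]), to Perelman and Topping [To], and to Zhang and Bamler [Zh, Ba].

**Lemma 1.** *For $0\le s<t<T$ and $1\le b\le\infty$,*
$$\|K(\cdot,t;y,s)\|_{L^b(g(t))}+\|K(x,t;\cdot,s)\|_{L^b(g(s))}\le C(t-s)^{-\frac n2(1-\frac1b)}.$$

*Proof.* We have $\int K\,dV_s(y)=1$, and $R\ge-1$ gives $\int K\,dV_t(x)\le e^T$. By interpolation it remains to treat $b=\infty$.

Let $v>0$ solve $\Box v=0$ on $[s,t]$. At time $t'\in(s,t)$ put
$$\beta=\frac{t-t'}{t-s},\qquad w^2=\frac{v^{1/\beta}}{\int v^{1/\beta}},\qquad \tau=(t-s)\beta(1-\beta).$$
Differentiate, and then use $R\ge-1$ and (P1):
$$\begin{aligned}\frac d{dt'}\log\|v\|_{1/\beta}&=\frac1{t-s}\Big[\int w^2\log w^2-\tau\int(4|\nabla w|^2+Rw^2)\Big]-\beta^2\!\int Rw^2\\&\le\frac{C-\frac n2\log\tau}{t-s}+1 .\end{aligned}$$
Since $\log(\beta(1-\beta))$ is integrable on $(0,1)$, integration gives $\|v(t)\|_\infty\le C(t-s)^{-n/2}\|v(s)\|_1$. Now let $v(s)$ tend to a point mass. ∎

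**Proof of the lower bound in (i).** Write $B_r=B_t(x,r)$, and let $\omega_n$ be the volume of the Euclidean unit ball. Let $0<\kappa<\min(1,\omega_n)$. Suppose that $|B_r|=\kappa r^n$ for some $r\in(0,1]$, and take the smallest such $r$. Then $|B_{r/2}|\ge2^{-n}|B_r|$.

Let $w$ be the $L^2$-normalization of $(1-\operatorname{dist}_t(x,\cdot)/r)_+$. Both $w^2$ and $r^2|\nabla w|^2$ are at most $2^{n+2}/|B_r|$. Jensen's inequality gives $\int w^2\log w^2\ge-\log|B_r|$. So (P1) with $\tau=r^2$ and Hölder's inequality give
$$\log\frac1\kappa\le C+\frac{Cr^2}{|B_r|}\int_{B_r}|R|\le C_1\big(1+\kappa^{-1/p}r^{2-n/p}\big),$$
with $C_1$ independent of $\kappa$.

Fix $\kappa$ with $\log(1/\kappa)\ge2C_1$. Then $r\ge r_0:=\kappa^{1/(2p-n)}$. Thus $|B_r|\ge\kappa r^n$ for all $r\le r_0$, and $|B_r|\ge\kappa r_0^nr^n$ for all $r\le1$. ∎

**Proof of the upper bound in (i).** The case $t\le1$ follows from compactness. Let $t\ge1$ and $r\le\frac12$. By (P2), there is $y$ such that $v=K(\cdot,\cdot\,;y,t-2r^2)$ satisfies $v(x,t)\ge cr^{-n}$. By Lemma 1, $v\le Cr^{-n}$ at time $t-r^2$.

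Along the Ricci flow, $\Box|\nabla v|^2=-2|\nabla^2v|^2$. Hence $v^2+2(t'-t+r^2)|\nabla v|^2$ is a subsolution for $t'\in[t-r^2,t]$, and the maximum principle gives $|\nabla v|\le Cr^{-n-1}$ at time $t$.

Therefore $v(\cdot,t)\ge\frac c2r^{-n}$ on $B_t(x,c'r)$ for some $c'>0$. Since $\int v\,dV_t\le e^T$, this ball has volume at most $Cr^n$. Radii larger than $c'/2$ are covered by the bound on the volume of $M$. ∎

## 3. Proof of (ii) and (iv)

Recall that $E(t)=\int_N|\mathrm{Rm}|^2dV_t$.

**Lemma 2.** *If $n=4$, or if $g(0)$ is Kähler and $n=2m\ge4$, then*
$$E(t)\le C+4\int_N|\mathrm{Ric}|^2dV_t.$$

*Proof.* It suffices to bound $\int_NP\,dV_t$, where $P=|\mathrm{Rm}|^2-4|\mathrm{Ric}|^2+R^2$. The metric
$$\tilde g_t=\eta\,g(t)+(1-\eta)\,g(0)$$
equals $g(t)$ near $N$. On $M\setminus N$, it and its inverse are bounded in $C^2$. For $n=4$ the claim therefore follows from the Chern–Gauss–Bonnet formula $\int_MP(\tilde g_t)\,dV_{\tilde g_t}=32\pi^2\chi(M)$.

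In the Kähler case the flow stays Kähler. Let $\omega_t$ and $\rho_t$ be its Kähler and Ricci forms. Apte's pointwise identity [Be, Chapter 2] says that $c_2(g(t))\wedge\omega_t^{m-2}$ is a positive dimensional multiple of $P\,dV_t$, where $c_2$ is the second Chern form. The flow equation gives
$$\omega_t=\omega_0-2t\rho_0+i\partial\bar\partial\varphi_t,\qquad\varphi_t=2\int_0^t\log\frac{dV_s}{dV_0}\,ds .$$
The closed form $\tilde\omega_t=\omega_0-2t\rho_0+i\partial\bar\partial(\eta\varphi_t)$ equals $\omega_t$ near $N$ and is bounded on $M\setminus N$. Chern–Weil theory for the Hermitian metric $\tilde g_t$ gives
$$\int_Mc_2(\tilde g_t)\wedge\tilde\omega_t^{m-2}=c_2(M)\cdot[\omega_0-2t\rho_0]^{m-2}.$$
The right side is a polynomial in $t$, and the integrand is bounded on $M\setminus N$. So the integral over $N$ is bounded. ∎

Assume first that $n\ge4$.

**Step 1: the differential inequality.** Following [S1], put $u=R+2\ge1$ and $f=|\mathrm{Ric}|^2/u$. The standard equations
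$$\Box u=2|\mathrm{Ric}|^2,\qquad\Box|\mathrm{Ric}|^2=-2|\nabla\mathrm{Ric}|^2+4\,\mathrm{Rm}(\mathrm{Ric},\mathrm{Ric})$$
give
$$\begin{aligned}\Box f&=-\frac2u\Big|\nabla\mathrm{Ric}-\frac{\nabla u}u\otimes\mathrm{Ric}\Big|^2+\frac{4\,\mathrm{Rm}(\mathrm{Ric},\mathrm{Ric})}u-2f^2\\&\le4|\mathrm{Rm}|f-2f^2\le4|\mathrm{Rm}|^2-f^2 .\end{aligned}$$
On $\operatorname{supp}\eta\setminus N$, the quantities $\mathrm{Rm},f,\nabla f,\nabla\eta,\Delta\eta$ are bounded. Hence on all of $M$,
$$\Box(\eta f)\le\big(4|\mathrm{Rm}|^2-f^2\big)\mathbf 1_N+C.\tag{1}$$

**Step 2: Duhamel's formula.** For $x\in N$, (1) implies
$$f(x,t)\le C+4\int_0^t\!\!\int_NK(x,t;y,s)\,|\mathrm{Rm}|^2(y,s)\,dV_s(y)\,ds .$$
Minkowski's integral inequality and Lemma 1 give, for $b\ge1$,
$$\|f(t)\|_{L^b(N)}\le C+C\int_0^t(t-s)^{-\frac n2(1-\frac1b)}E(s)\,ds.\tag{2}$$

**Step 3: closing the estimate.** We have $|\mathrm{Ric}|^2=uf$ and $\|u\|_{L^p(N)}\le C$. Lemma 2, Hölder's inequality and (2) with $b=p'$ give
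$$E(t)\le C+C\int_0^t(t-s)^{-n/2p}E(s)\,ds.\tag{3}$$
For $t_1<T$ and $\lambda>0$, the number $A=\max_{[0,t_1]}e^{-\lambda t}E(t)$ is finite. By (3),
$$A\le C+CA\int_0^\infty\tau^{-n/2p}e^{-\lambda\tau}d\tau .$$
Since $n/2p<1$, we can fix $\lambda$, independently of $t_1$, so that the last term is at most $A/2$. Then $E\le2Ce^{\lambda T}$ on $[0,T)$. This proves (ii).

Inserting (ii) into (2) gives
$$\sup_{t<T}\|f(t)\|_{L^b(N)}<\infty\qquad\text{for }1\le b<\tfrac n{n-2}.\tag{4}$$
Hölder's inequality for $|\mathrm{Ric}|^2=uf$, with $\frac2q=\frac1b+\frac1p$, now proves (iv).

**The case $n=2$.** Here $\Box u=R^2\le u^2$, so $\Box(\eta u)\le u^2\mathbf 1_N+C$. Put $U(t)=\max_Nu(\cdot,t)$. Duhamel's formula and Lemma 1 give, for $x\in N$,
$$\begin{aligned}u(x,t)&\le C+\int_0^t\|K(x,t;\cdot,s)\|_{p'}\,\|u(s)\|_{L^p(N)}\,U(s)\,ds\\&\le C+C\int_0^t(t-s)^{-1/p}U(s)\,ds .\end{aligned}$$
So $U$ satisfies (3) and is bounded. The curvature is then bounded on $Z$, which gives (ii) and (iv). ∎

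## 4. Proof of (iii)

Let $Q\subset Z\times(S,V)$ be the domain of integration, and put $\tau=V-S\le T$. Constants may now depend on $Y$. By (i) and the hypothesis,
$$|Q|\le C\tau^{1+n/2}\le C\tau^{1+\alpha},\qquad\int_Qu^p\le C\tau .$$
This handles the term $1$ in the integrand, and also the case $n=2$.

For $n\ge4$, put $a=1+\alpha/2$. If $\theta:=a/b+a/p<1$, Hölder's inequality gives
$$\int_Q|\mathrm{Ric}|^{2+\alpha}=\int_Q(fu)^a\le\Big(\int_Qf^b\Big)^{a/b}\Big(\int_Qu^p\Big)^{a/p}|Q|^{1-\theta}.\tag{5}$$

**If $n=4$,** take $\frac1b=\frac12+\alpha$. Then $\int_Qf^b\le C\tau$ by (4). Since $\alpha<\frac1{12}$, we have $\frac1p\le\frac12-2\alpha$. Hence $\theta\le(1+\frac\alpha2)(1-\alpha)\le1-\frac\alpha2$. The right side of (5) is at most
$$C\tau^{\theta+3(1-\theta)}\le C\tau^{1+\alpha}.$$

**If $n\ge6$,** take $b=2$, so that $\theta\le\frac{25}{24}\cdot\frac56<1$. Integrate (1) over $M$, using (ii) and $R\ge-1$:
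$$\frac d{dt}\Big(e^{-t}\int_M\eta f\,dV_t\Big)\le e^{-t}\Big(C-\int_Nf^2dV_t\Big).$$
Hence $\int_Qf^2\le C$. The right side of (5) is then at most $C\tau^\mu$, where
$$\mu=\Big(1+\frac n2\Big)\Big(\frac12-\frac\alpha4\Big)-\Big(1+\frac\alpha2\Big)\frac n{2p}.$$
For $n=6$ we have $\frac n{2p}=\frac1{1+4\alpha}\le1-3\alpha$, so $\mu\ge1+\frac32\alpha$. For $n\ge8$ we have $\mu\ge\frac32-\frac74\alpha\ge1+\alpha$.

This completes the proof of Theorem 1. ∎

## 5. Application: the orbifold limit

Liu and Simon apply their estimates to prove the following result [LS2, Theorem 1.4]. We follow the outline of [S2] and [LS2]. Because (iv) holds at every time, their selection of "good times" and their Moser iteration are unnecessary.

**Theorem 2.** *Let $n=4$, and let $d_t$ be the length metric of $(N,g(t))$. As $t\uparrow T$, $d_t$ converges uniformly to a pseudometric. The quotient metric space $X$ is a $C^0$ Riemannian orbifold with finitely many non-manifold points. Away from these points, the metric and the convergence are smooth. If $N=M$, the flow continues from $X$ as an orbifold Ricci flow, in the sense of (Q4) below.*

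Here "$C^0$ Riemannian orbifold" means that each singular point has a punctured neighbourhood $(B^4\setminus0)/\Gamma$ whose lifted metric tends to the Euclidean metric at $0$. The group $\Gamma\subset O(4)$ is finite and acts freely on $S^3$.

This section quotes four general results, in addition to Shi's derivative estimates and Cheeger–Gromov compactness. Fix $q\in(2,4)$ as in (iv). The first two results concern closed $4$-manifolds with uniform bounds $\int|\mathrm{Ric}|^q\le C$ and $\mathrm{Vol}\,B(x,r)\ge cr^4$ for $r\le1$. By Theorem 1, they apply to the manifolds $(M,\tilde g_t)$ of Lemma 2.

* **(Q1)** ([An, Remark 2.3], [TZ, Theorem 2.35].) For each $\delta>0$ there are $\varepsilon,c>0$ as follows. Suppose $r\le\varepsilon$, and either $\int_{B(x,r)}|\mathrm{Rm}|^2\le\varepsilon$ or $\mathrm{Vol}\,B(x,r)\ge(1-\varepsilon)\omega_4r^4$. Then $B(x,cr)$, rescaled to radius one, has harmonic coordinates in which the metric is bounded in $W^{2,q}$ and is $\delta$-close to Euclidean in $C^0$.
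* **(Q2)** ([PW], [TZ, §2].) Every tangent cone of a Gromov–Hausdorff limit of such manifolds is a metric cone. It splits off isometrically any line it contains.
* **(Q3)** (Pseudolocality, [Pe, Theorem 10.1].) There is $\delta>0$ as follows. If $r\le1$ and $g(t)$ is $\delta$-close to Euclidean in $C^0$ in coordinates on $B_t(x,r)$, then $|\mathrm{Rm}|\le2/(s-t)$ on $B_s(x,\delta r)$ for $0<s-t\le(\delta r)^2$, $s<T$.
* **(Q4)** ([S2, §9].) A closed $C^0$ Riemannian $4$-orbifold as above is the Gromov–Hausdorff limit, as $t\downarrow T$, of a smooth orbifold Ricci flow on some interval $(T,T+\sigma]$. Simon formulates this for his limit spaces, and [LS2] quotes the same construction for this step.

Fix $\delta$ from (Q3), and then $\varepsilon$ from (Q1). Put $\gamma=(q-2)/(q+4)$. Throughout, $t$ is close to $T$.

### Step 1: good balls persist

*There is $\Lambda$ with the following property. Suppose that $x\in N\setminus\Omega$, that $\Lambda\sqrt{T-t}\le r\le\varepsilon$, and that $B_t(x,r)$ satisfies either alternative in (Q1). Then near $x$ the metrics $g(s)$ converge smoothly as $s\uparrow T$, and*
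$$e^{-\nu}g(t)\le g(s)\le e^{\nu}g(t)\quad\text{for }t\le s<T,\qquad\nu=C(T-t)^\gamma.\tag{6}$$

Put $\rho=\sqrt{T-t}$ and $W=B_t(x,\rho)$. For large $\Lambda$, (Q1) and (Q3) give $|\mathrm{Rm}|\le2/(s-t)$ on $B_s(x,4\rho)\subset N$ for all $s\in(t,T)$.

Suppose that $g(s')\le4g(t)$ on $W$ for all $s'\in[t,s]$, so that $W\subset B_{s'}(x,2\rho)$. For $y\in W$, put $\ell=\sqrt{s-t}$ and $a=\ell^2|\mathrm{Ric}|(y,s)\le C$. Shi's estimate gives $|\nabla\mathrm{Ric}|\le C\ell^{-3}$ on $B_s(y,c\ell)$. So $|\mathrm{Ric}|\ge\frac12a\ell^{-2}$ on $B_s(y,c'a\ell)$. By (i) and (iv), $(a\ell^{-2})^q(a\ell)^4\le C$. This says
$$|\mathrm{Ric}|(y,s)\le C(s-t)^{\gamma-1}.$$

Integration gives (6) up to time $s$. Since $e^\nu\le2$, continuity shows that the supposition holds for all $s<T$. The curvature is bounded on $W$ for times near $T$, so Shi's estimates give smooth convergence.

Both conclusions also hold on $\Omega$, where the curvature is bounded.

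### Step 2: distances converge

Put $r=\Lambda\sqrt{T-t}$. Call $x\in N\setminus\Omega$ *bad* if $\int_{B_t(x,r)}|\mathrm{Rm}|^2>\varepsilon$. By (ii), a maximal disjoint family of such balls has at most $J=\sup E/\varepsilon$ members. So the bad points are covered by at most $J$ balls $B_t(x_j,\rho)$ with $\rho=2r$.

Whenever two of the balls $B_t(x_j,3\rho)$ meet, discard one centre and multiply $\rho$ by $7$. This ends with a cover for which the tripled balls are disjoint and $\rho\le C\sqrt{T-t}$. By Step 1, (6) holds on $N$ outside the balls $B_t(x_j,\rho)$. Let $D_j$ denote their closures.

Let $s\in[t,T)$ and $y\in D_j$. Applying (6) on the annulus around $D_j$ gives $B_s(y,\rho/2)\subset B_t(x_j,2\rho)\subset N$. By (i) and $\partial_tdV\le dV$, the set $B_t(x_j,2\rho)$ has $g(s)$-volume at most $C\rho^4$. The lower bound in (i) then shows that a bounded number of the balls $B_s(y,\rho/2)$ cover $D_j$. Since $D_j$ is connected, its $d_s$-diameter is at most $C\rho$.

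Now follow a shortest path for $d_t$ or for $d_s$. Whenever it meets some $D_j$, jump to its last point in $D_j$. There are at most $J$ jumps, and (6) holds along the remaining arcs. Therefore
$$d_s\le e^\nu d_t+C\sqrt{T-t},\qquad d_t\le e^\nu d_s+C\sqrt{T-t}.$$
Fixing one $t$ shows that the diameters stay bounded. Letting $t\uparrow T$ then shows that $d_t$ converges uniformly.

Let $\pi:N\to X$ be the quotient map. Let $\mathcal S$ be the set of points with no neighbourhood on which $g(t)$ converges smoothly. For every $t$ near $T$, the set $\Sigma=\pi(\mathcal S)$ is covered by $J$ sets of diameter at most $C\sqrt{T-t}$. Hence $\Sigma$ is finite. By the smooth convergence, $\pi$ is a locally isometric bijection from $(N\setminus\mathcal S,g(T))$ onto $X\setminus\Sigma$.

### Step 3: tangent cones

Let $x\in\Sigma$. By (ii) and Fatou's lemma, $\int_{X\setminus\Sigma}|\mathrm{Rm}|^2<\infty$. So the integral over $B(z,d(x,z)/2)$ tends to $0$ as $z\to x$. Applying (Q1) to $g(t)$ and letting $t\uparrow T$ gives uniformly controlled harmonic charts of radius $c\,d(x,z)$ about $z$.

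The embedding $W^{2,q}\subset W^{1,2q}$ is compact. Hence convergence to any tangent cone at $x$ holds in $W^{1,2q}$ away from the vertex, and the limit is flat there. By (Q2), the limit is a cone over a closed $3$-manifold of curvature $1$.

If that manifold were disconnected, the cone would contain a line through its vertex and would split. Removing a point would then not disconnect it, a contradiction. So every tangent cone is $\mathbb R^4/\Gamma$, with $\Gamma$ acting freely on $S^3$. By (i), $|\Gamma|\le C$.

### Step 4: an orbifold chart

This is the usual gluing of annuli; compare [S2, §8]. Put $r_k=2^{-k}$ and $A_k=\{r_k/10<|z|<10r_k\}\subset\mathbb R^4$. Closeness on $A_k$ is measured after rescaling by $r_k^{-1}$.

By Step 3, for large $k$ there are groups $\Gamma_k$ as above and smooth maps $\psi_k:A_k\to X$ such that:

* $\psi_k$ induces an embedding of $A_k/\Gamma_k$ whose image contains $\{r_k/9\le d(x,\cdot)\le9r_k\}$;
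* $\psi_k^*g(T)$ is $o(1)$-close to Euclidean in $W^{1,2q}$;
* $d(x,\psi_k(z))=(1+o(1))|z|$.

On the simply connected shell $r_k/4\le|z|\le2r_k$, lift to write $\psi_{k+1}=\psi_k\circ h_k$. The transformation law for Christoffel symbols bounds $h_k$ in $W^{2,2q}$, which embeds compactly in $C^1$. Any limit of the $h_k$ is a local Euclidean isometry preserving $|z|$. Thus $h_k$ is $o(1)$-close in $C^1$ to some $O_k\in O(4)$.

Since both maps embed the quotients, $h_k\circ\zeta=\iota(\zeta)\circ h_k$ for an isomorphism $\iota:\Gamma_{k+1}\to\Gamma_k$. Replace $O_k$ by the orthogonal polar factor of the average of $\iota(\zeta)^{-1}O_k\zeta$ over $\zeta\in\Gamma_{k+1}$. It is still close to $h_k$, and now $O_k\zeta=\iota(\zeta)O_k$.

Replace $\psi_{k+1}$ by $\psi_{k+1}\circ O_k^{-1}$, successively in $k$. Then all $\Gamma_k$ equal one group $\Gamma$, and each $h_k$ is $\Gamma$-equivariant and $o(1)$-close to the identity.

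Take a smooth $\chi$ equal to $1$ on $(0,0.6]$ and to $0$ on $[0.9,\infty)$. Define
$$\Psi(z)=\psi_k\big(z+\chi(|z|/r_k)(h_k(z)-z)\big)\qquad\text{for }0.45\,r_k\le|z|\le1.2\,r_k .$$
Consecutive definitions agree on their overlap. On each shell, $\Psi$ is $\psi_k$ composed with an equivariant map that is $C^1$-close to the identity. Also $d(x,\Psi(z))=(1+o(1))|z|$, so two points with the same image lie in a common shell. Hence $\Psi$ induces a diffeomorphism from a small punctured ball modulo $\Gamma$ onto a punctured neighbourhood of $x$. The metric $\Psi^*g(T)$ tends to the Euclidean metric at $0$, as required.

Suppose $\Gamma$ were trivial, and take $y\in\mathcal S$ with $\pi(y)=x$. For a small fixed $r$ and all $t$ near $T$, smooth convergence away from $\mathcal S$ gives $\mathrm{Vol}_tB_t(y,r)\ge(1-\varepsilon)\omega_4r^4$. Step 1 then gives $y\notin\mathcal S$, a contradiction. So $\Sigma$ is exactly the set of non-manifold points. The last assertion of Theorem 2 now follows from (Q4). ∎
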